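\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\heading}[1]{\par\bigskip\refstepcounter{section}%
\begin{center}\textbf{\thesection.\ #1}\end{center}\nopagebreak}
\newcommand{\subheading}[1]{\begin{center}\emph{#1}\end{center}\nopagebreak}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1:}\ }{\hfill$/\!/\!/$\par\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\Ho}{\mathit{Ho}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\cof}{\mathit{cof}}
\newcommand{\inj}{\mathit{inj}}
\newcommand{\pp}{\mathbin{\square}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

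\section*{A short proof of the closed model structure for $n$-categories}

\heading{Introduction}

This paper gives a new proof of Simpson's theorem \cite[Theorem 3.1]{Simpson}
that the category $PC_n$ of $n$-precats, which contains the weak $n$-categories
of Tamsamani \cite{Tamsamani}, is a closed model category. We keep the original
three classes of morphisms. In particular, $f$ is a weak equivalence when
$\Cat(f)$ is an equivalence of $n$-categories, where $\Cat(A)$ is the
$n$-category freely generated by $A$. The same induction gives the compatibility
with products which is needed for internal $\underline{\Hom}$ and for $nCAT$.

The difficult point in the theorem is the stability of trivial cofibrations
under pushout. Taken literally, the definition asks us to compute $\Cat$ of a
pushout. Our strategy is to study maps out of it instead. We single out the
\emph{naively fibrant} precats $X$ by a horn filling condition in the first
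simplicial direction, and we show that a cofibration $A\to B$ is a weak
equivalence exactly when $X^B\to X^A$ is a trivial fibration for all such $X$.
This condition is visibly stable under pushout. We never compute $\Cat(A)$: we
use only its universal property and the fact that it is an $n$-category.

Three things have to be checked about naively fibrant precats. They can be
recognized by the Segal condition; two equivalent objects in one of them are
joined by a map from the nerve $J$ of the free isomorphism; and they are stable
under $X\mapsto X^A$. All three come from one observation, Lemma \ref{pivot}: if
the simplices missing from a subcomplex are paired off by adding or removing a
fixed vertex, then they can be put back by filling horns at that vertex.

Here are the earlier proofs, and the sources of the ideas used below.

\smallskip\noindent
---The proof in \cite{Simpson} follows the construction of $\Cat$ cell by cell,
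in a calculus of generators and relations. It then treats products by an
induction over subsets of a grid, and treats pushouts one object at a time using
a specially built interval. Hirschowitz and Simpson \cite{HS} adapted it to
Segal $n$-categories, and Pellissier \cite{Pellissier} corrected and axiomatized
the inductive step.

\smallskip\noindent
---The standard reference is now Simpson's book \cite{Book}, which carries out
the inductive step over any tractable left proper cartesian model category. Its
Parts III and IV again go through generators and relations, products, and the
construction of intervals. We do not aim at that generality. Here the first of
these stages disappears, and the other two become short horn filling arguments.

\smallskip\noindent
---Lurie \cite[\S 2]{Lurie} treats enriched Segal precategories together with
their comparison to strictly enriched categories. Bergner \cite{Bergner,
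BergnerFibrant} gave another construction for Segal categories and identified
the fibrant objects; see also Bergner and Rezk \cite{BergnerRezk}.

\smallskip\noindent
---Our plan is the one Joyal used for quasi-categories \cite{JoyalNotes},
presented also in the appendices of Dugger and Spivak \cite{DS}. Its general
form, and the term ``naive fibration'', are due to Cisinski \cite{Cisinski}.
Lemma \ref{prism} is Joyal's, and the filtration in its proof is essentially
that of \cite{DS}. The passage between spines and inner horns is in Joyal and
Tierney \cite{JT}. The filling of outer horns with an invertible first edge, and
the filtration of $J$ by such horns, go back to Joyal \cite{JoyalKan} and Rezk
\cite{Rezk}. The enriched homotopy category $H(A)$ is already in
\cite[\S 3]{Simpson}.

\smallskip\noindent
---The closest uses of this plan known to us are by Moser and Nuiten \cite{MN}
for Segal spaces, and by Gindi \cite{Gindi} for enriched quasi-categories. Those
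papers construct model structures on other categories. What is added here is an
induction which runs the argument directly over $PC_{n-1}$ and identifies the
resulting weak equivalences with those defined by $\Cat$.

\smallskip
From \cite{Tamsamani} and \cite{Simpson} we take only definitions. Besides
elementary model category theory \cite{Hirschhorn}, including the small object
argument, we quote two general tools, stated at the end of \S\ref{prelim}: the
Reedy model structure and Smith's recognition theorem. No result about
quasi-categories, Segal spaces or Segal categories is assumed.

\heading{Preliminaries}\label{prelim}

We recall the definitions in recursive form. Let $PC_0$ be the category of sets.
For $n\geq 1$, an \emph{$n$-precat} is a simplicial object
$A=(A_{m/})_{m\geq 0}$ of $PC_{n-1}$ whose term $A_{0/}$ is a set $A_0$, the set
of \emph{objects}. Here sets are identified with constant presheaves.
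Equivalently, $A$ is a presheaf on the quotient $\Theta^n$ of $\Delta^n$
described in \cite[\S 2]{Simpson}, whose objects are the sequences
$M=(m_1,\ldots,m_k)$ of positive integers of length $0\leq k\leq n$. Thus $PC_n$
is locally presentable and cartesian closed. We write $X^A$ for the internal
$\underline{\Hom}(A,X)$, $\ast$ for the final object, and $\pi_0$ for the left
adjoint of the inclusion of sets. Objects of $A$ are the same as maps
$\ast\to A$. Each $A_{m/}$ is the disjoint union of its fibers
$A(x_0,\ldots,x_m)$ over $A_0^{m+1}$.

A class of maps is \emph{saturated} if it is closed under pushout, transfinite
composition and retracts. We say that $p$ \emph{lifts against} $u$ if it has the
right lifting property with respect to $u$. For $u:A\to B$ and $v:C\to D$ put
\[
u\pp v:\ B\times C\cup^{A\times C}A\times D\longrightarrow B\times D .
\]
This operation is associative and commutative. For fixed $v$, the maps $u$ such
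that $u\pp v$ lies in a given saturated class form a saturated class.

A map $A\to B$ in $PC_n$ is a \emph{cofibration} if $A_M\to B_M$ is injective
for all $M$ of length $<n$. Cofibrations form a saturated class closed under
$\pp$, and every $\emptyset\to A$ is one. A \emph{trivial fibration} is a map
which lifts against all cofibrations.

\subheading{Simplicial objects}

For $n\geq 1$ let $\Ss\supset PC_n$ be the category of all simplicial objects of
$PC_{n-1}$. Limits and colimits in $PC_n$ are computed in $\Ss$. We regard a
simplicial set $K$ as an $n$-precat, and an $(n-1)$-precat $U$ as a constant
object of $\Ss$. For $X\in\Ss$ define $X(K)\in PC_{n-1}$ by
\[
\Hom(U,X(K))=\Hom(K\times U,X).
\]
Then $X(\Delta[m])=X_{m/}$, and $K\mapsto X(K)$ takes colimits to limits. Let
$\partial_m$, $\lambda^k_m$ and $s_m$ be the inclusions into $\Delta[m]$ of the
boundary, of the horn $\Lambda^k[m]$, and of the spine (the union of the edges
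from $i-1$ to $i$). The \emph{Segal map} is
\[
X(s_m):\ X_{m/}\longrightarrow
X_{1/}\times_{X_{0/}}\cdots\times_{X_{0/}}X_{1/}.
\]
The inclusion $PC_n\subset\Ss$ has the left adjoint
$LX=X\cup^{X_{0/}}\pi_0(X_{0/})$. The formula shows that
\begin{equation}\label{L}
\text{if $w$ is an isomorphism in degree $0$, then $Lw$ is a pushout of $w$.}
\end{equation}

\subheading{$n$-categories and the functor $\Cat$}

A $0$-category is a set $A$, an equivalence of $0$-categories is a bijection,
and $\tau A=A$. An $n$-precat $A$ is an \emph{$n$-category} if the $A_{m/}$ are
$(n-1)$-categories and the Segal maps are equivalences. Then
$m\mapsto\tau(A_{m/})$ is the nerve of a category $\tau_1A$, and $\tau A$
denotes its set of isomorphism classes. A map $f:A\to B$ of $n$-categories is an
\emph{equivalence} if $\tau f$ is bijective and all the maps
$A(x,y)\to B(fx,fy)$ are equivalences. This is Tamsamani's exterior equivalence;
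he writes $T^n$ for $\tau$ and $T^{n-1}$ for $\tau_1$. By the same recursion,
these notions are compatible with finite products, disjoint unions and passage
to summands.

For $0\leq k\leq n$ let $g_k$ be the map in $PC_n$ from the universal parallel
pair of $(k-1)$-morphisms to the universal $k$-morphism, and let $g_{n+1}$ be
the map which identifies the universal parallel pair of $n$-morphisms.
Explicitly, $g_0$ is $\emptyset\to\ast$; for $n=0$, $g_1$ is
$\ast\sqcup\ast\to\ast$; and for $n\geq 1$, $g_{k+1}$ is the image of the map
$g_k$ of $PC_{n-1}$ under the suspension
\[
U\longmapsto \Delta[1]\times U\cup^{\partial\Delta[1]\times U}\partial\Delta[1].
\]
In degree $m$ the suspension consists of two points and $m$ copies of $U$, so
the $g_k$ are cofibrations. A map from the suspension to $A$ is a pair of
objects $x,y$ together with a map $U\to A(x,y)$.

A map $f$ of $n$-categories which lifts against all the $g_k$ (an ``easy
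equivalence'') is an equivalence. This is clear for $n=0$. For $n\geq 1$ the
maps $A(x,y)\to B(fx,fy)$ are equivalences by induction, so $\tau_1f$ is fully
faithful, and it is also surjective on objects.

There are no \emph{standard maps} in $PC_0$. Those in $PC_n$, for $n\geq 1$, are
\[
L(s_m\pp g_k)\qquad\text{and}\qquad L(\Delta[p]\times\varphi'),
\]
where $m,p\geq 1$, the $g_k$ are taken in $PC_{n-1}$, and $\varphi'$ is standard
in $PC_{n-1}$. To extend a map into $A$ along $L(s_m\pp g_k)$ is to solve a
lifting problem for the Segal map of $A$ against $g_k$. To extend it along
$L(\Delta[p]\times\varphi')$ is to extend a map into $A_{p/}$ along $\varphi'$.
These are the universal properties which define the maps
$\varphi(M,[m],\langle k-1,k\rangle):\Sigma\to h$ in \cite[\S 2]{Simpson},
boundary cases included, for $M$ empty and for $M$ beginning with $p$
respectively.

A \emph{marking} of an $n$-precat $A$ is a choice, for every standard map
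$\Sigma\to h$ and every map $\Sigma\to A$, of an extension $h\to A$. By
induction and the remark on easy equivalences, a precat which admits a marking
is an $n$-category. By definition, $A\to\Cat(A)$ is the initial map from $A$ to
a marked precat, morphisms being required to preserve the markings. (It exists
because marked precats are the models of a finite limit theory.)

\subheading{Two general tools}

Let $\Mm$ be a cofibrantly generated model category. The simplicial objects of
$\Mm$ carry the \emph{Reedy model structure} \cite[Chapter 15]{Hirschhorn}. Its
weak equivalences are the levelwise ones, and its cofibrations are the maps
whose relative latching maps are cofibrations. Its generating cofibrations and
trivial cofibrations are the $\partial_m\pp i$ and the $\partial_m\pp j$, where
$m\geq 0$ and $i$, $j$ run over those of $\Mm$. If $X$ is Reedy fibrant and
$K\subset K'$, then $X(K')\to X(K)$ is a fibration.

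For a set of maps $I$, let $\cof(I)$ be the saturated class it generates and
$\inj(I)$ the class of maps which lift against it.

\begin{theorem}[J.~Smith]\label{smith}
Let $\Cc$ be a locally presentable category, $I$ a set of maps and $\Ww$ a class
of maps. Suppose that:
\begin{itemize}
\item[\rm(S1)] $\Ww$ has the two-out-of-three property, is closed under
retracts, and contains $\inj(I)$;
\item[\rm(S2)] $\cof(I)\cap\Ww$ is closed under pushout and transfinite
composition;
\item[\rm(S3)] $\Ww=\Psi^{-1}(\inj(I))$ for an endofunctor $\Psi$ of the arrow
category of $\Cc$ which preserves $\kappa$-filtered colimits for some regular
cardinal $\kappa$.
\end{itemize}
Then $\Cc$ is a cofibrantly generated closed model category with cofibrations
$\cof(I)$ and weak equivalences $\Ww$.
\end{theorem}

This is \cite[Theorem 1.7]{Beke}, with the solution set condition replaced by
(S3), which implies it. Indeed $\inj(I)$ is accessible and accessibly embedded
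in the arrow category \cite[Proposition 3.3]{Rosicky}; hence so is its inverse
image under $\Psi$ \cite[2.50]{AR}; and such a subcategory satisfies the
solution set condition \cite[2.45]{AR}.

\heading{The model structure}\label{statement}

Following \cite[\S 3]{Simpson}, a map $f$ of $n$-precats is a \emph{weak
equivalence} if $\Cat(f)$ is an equivalence of $n$-categories. It is a
\emph{trivial cofibration} if it is also a cofibration. The \emph{fibrations}
are the maps which lift against all trivial cofibrations. We write $[A,B]$ for
the set of maps in the homotopy category.

\begin{theorem}\label{main}
With these cofibrations, weak equivalences and fibrations, $PC_n$ is a
cofibrantly generated closed model category. Moreover:
\begin{itemize}
\item[\rm(a)] if $u$ is a trivial cofibration and $v$ is a cofibration, then
$u\pp v$ is a trivial cofibration;
\item[\rm(b)] the standard maps are trivial cofibrations;
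\item[\rm(c)] a map between $n$-categories is a weak equivalence if and only if
it is an equivalence;
\item[\rm(d)] for an $n$-category $A$, the map $\Hom(\ast,A)\to[\ast,A]$ induces
a bijection $\tau A\cong[\ast,A]$;
\item[\rm(e)] weak equivalences induce bijections on $\pi_0$.
\end{itemize}
\end{theorem}

\subheading{The inductive hypothesis}

For $n=0$ every map is a cofibration and a fibration, the weak equivalences are
the bijections, and the theorem is clear. Until the end of \S\ref{end} we fix
$n\geq 1$ and assume the theorem for $\Mm=PC_{n-1}$. ``Precat'' will mean
$n$-precat, and the letters $i$ and $j$ will denote generating cofibrations and
generating trivial cofibrations of $\Mm$. We note four consequences.

\smallskip\noindent
(M1) \emph{Products in $\Mm$ preserve weak equivalences}, by (a) and because all
objects are cofibrant. Hence $\Mm\to\Ho(\Mm)$ preserves finite products.

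\smallskip\noindent
(M2) \emph{Every map of sets is a fibration in $\Mm$}, by (e).

\smallskip\noindent
(M3) \emph{A disjoint union $f$ of maps $f_t:U_t\to V_t$ in $\Mm$ is a weak
equivalence if and only if every $f_t$ is one.} The condition is sufficient
because all objects are cofibrant. Conversely, let $f$ be a weak equivalence. If
$U_t$ is empty then so is $V_t$, by (e). Otherwise there is a map $\ast\to U_t$,
which makes $f_t$ a retract of $f$.

\smallskip\noindent
(M4) \emph{The Reedy cofibrations in $\Ss$ are the levelwise cofibrations}; in
particular they include the cofibrations of precats. To see this, evaluate at
each $M\in\Theta^{n-1}$ of length $<n-1$, and recall that a map of simplicial
sets is injective if and only if its relative latching maps are.

\smallskip
A precat $A$ is \emph{Segal} if its Segal maps are weak equivalences in $\Mm$.
By (M3) this means that all the maps
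\[
A(x_0,\ldots,x_m)\to A(x_0,x_1)\times\cdots\times A(x_{m-1},x_m)
\]
are weak equivalences. We then have a category $H(A)$ enriched over $\Ho(\Mm)$,
with objects $A_0$, morphism objects $A(x,y)$, and composition
\[
A(x,y)\times A(y,z)\xleftarrow{\ \sim\ }A(x,y,z)\longrightarrow A(x,z).
\]
As usual, associativity comes from $A_{3/}$ and units from the degeneracies. A
map $f:A\to B$ of Segal precats is a \emph{DK-equivalence} (after Dwyer and Kan)
if $H(f)$ is an equivalence of enriched categories. This means that the maps
$A(x,y)\to B(fx,fy)$ are weak equivalences and that $H(f)$ is essentially
surjective. DK-equivalences have the two-out-of-three property.

By (c) and (d) for $\Mm$, an $n$-category $A$ is Segal, and the ordinary
category underlying $H(A)$ is $\tau_1A$. Using (c) again,
\begin{equation}\label{DK}
\text{the DK-equivalences between $n$-categories are exactly the equivalences.}
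\end{equation}

\subheading{Anodyne maps and homotopies}

The horn inclusion $\lambda^k_m$ is \emph{inner} if $0<k<m$, and the saturated
class of maps of simplicial sets generated by the inner horn inclusions is that
of \emph{inner anodyne} maps. A map in $\Ss$ is \emph{anodyne} if it lies in the
saturated class generated by
\[
\text{(A1)}\quad \partial_m\pp j\quad(m\geq 1),\qquad\qquad
\text{(A2)}\quad \lambda^k_m\pp i\quad(0<k<m).
\]
By saturation, for a map $a$ of simplicial sets and a map $b$ of $\Mm$, the map
$a\pp b$ is anodyne in each of the following cases:
\begin{itemize}
\item[(A1$'$)] $a$ is an inclusion which is bijective on vertices, and $b$ is a
trivial cofibration;
\item[(A2$'$)] $a$ is inner anodyne, and $b$ is a cofibration.
\end{itemize}
An anodyne map $w$ is a levelwise cofibration and an isomorphism in degree $0$.
By \eqref{L}, $Lw$ is then an anodyne cofibration of precats. A map of precats
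is a \emph{naive fibration} if it lifts against the anodyne maps, and a precat
$X$ is \emph{naively fibrant} if $X\to\ast$ is a naive fibration.

Let $J$ be the nerve of the groupoid with two objects $0,1$ and exactly one
arrow from any object to any other. \emph{Homotopy} is the equivalence relation
on maps of precats $A\to B$ generated by declaring the two ends of any map
$A\times J\to B$ equivalent. It is compatible with composition, so we may speak
of homotopy equivalences. Let
\[
\Ww=\{\,f\ :\ X^f\text{ is a homotopy equivalence for every naively fibrant }X\,\}.
\]
This class has the two-out-of-three property and is closed under retracts. If
$f:A\to B$ is in $\Ww$ and $X$ is naively fibrant, then $f$ induces a bijection
on homotopy classes of maps into $X$, since these are the homotopy classes of
maps from $\ast$ to $X^B$ and to $X^A$. We need three more elementary remarks.

\smallskip\noindent
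(H1) \emph{Homotopy equivalences lie in $\Ww$}, because a map $A\times J\to B$
induces a map $X^B\times J\to X^A$.

\smallskip\noindent
(H2) \emph{A trivial fibration $p:A\to B$ is a homotopy equivalence.} It has a
section $s$, and lifting against $A\times\{0,1\}\to A\times J$ gives a homotopy
from $sp$ to the identity. This applies to $J\to\ast$, since a map from a precat
$C$ to $J$ is just a function $C_0\to\{0,1\}$.

\smallskip\noindent
(H3) \emph{A homotopy equivalence between Segal precats is a DK-equivalence.} If
$A$ is Segal then so is $A\times J$, with $A(x,y)$ as morphism object from
$(x,\epsilon)$ to $(y,\epsilon')$. The two inclusions $H(A)\to H(A\times J)$ are
therefore isomorphic, so homotopic maps induce isomorphic enriched functors.

\subheading{The lemmas}

We state all the main lemmas now. The first two are proved in \S\ref{horns}, the
next two in \S\ref{products}, and the last two in \S\ref{end}.

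\begin{lemma}\label{segal}
A precat is naively fibrant if and only if it is Reedy fibrant and Segal. Its
Segal maps are then trivial fibrations.
\end{lemma}

\begin{lemma}\label{interval}
If $X$ is naively fibrant and $x,y$ are isomorphic in $H(X)$, then there is a
map $J\to X$ taking $0$ to $x$ and $1$ to $y$.
\end{lemma}

\begin{lemma}\label{exponential}
Let $X$ be naively fibrant and let $u:A\to B$ be a cofibration of precats. Then
$X^u:X^B\to X^A$ is a naive fibration between naively fibrant precats. If $u$ is
anodyne then $X^u$ is a trivial fibration. In particular, anodyne maps of
precats lie in $\Ww$.
\end{lemma}

\begin{lemma}\label{cat}
The standard maps and the maps $A\to\Cat(A)$ are anodyne.
\end{lemma}

\begin{lemma}\label{pushout}
A cofibration $u$ lies in $\Ww$ if and only if $X^u$ is a trivial fibration for
every naively fibrant $X$.
\end{lemma}

\begin{lemma}\label{compare}
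A map between Segal precats lies in $\Ww$ if and only if it is a DK-equivalence.
\end{lemma}

\heading{Filling horns}\label{horns}

We identify a subcomplex of the nerve of a finite poset with its set of
nondegenerate simplices, which are nonempty chains. For a chain $C$ and
$v\in C$, let $\Delta(C)$ be the simplex on $C$. The horn $\Lambda^v(C)$
consists of all its faces except $C$ and $C\setminus\{v\}$. To \emph{fill} this
horn is to take a pushout along $\Lambda^v(C)\subset\Delta(C)$.

\begin{lemma}\label{pivot}
Let $K\subset K'$ be subcomplexes of the nerve of a finite poset, and let $v$ be
a vertex. Suppose that whenever $C\in K'\setminus K$, both $C\cup\{v\}$ and
$C\setminus\{v\}$ belong to $K'\setminus K$. Then $K'$ is obtained from $K$ by
filling the horns $\Lambda^v(C)$, for $v\in C\in K'\setminus K$, in order of
increasing dimension.
\end{lemma}
\begin{pf}
Suppose that each earlier step, for a chain $D$, has added exactly $D$ and
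$D\setminus\{v\}$. When we reach $C$, the chains $C$ and $C\setminus\{v\}$ are
thus still missing. Every other face of codimension one contains $v$, so it lies
in $K$ or has already been added. Hence the part of $\Delta(C)$ which is present
is $\Lambda^v(C)$, and filling it adds exactly $C$ and $C\setminus\{v\}$.
\end{pf}

For $m\geq 2$ define subcomplexes of $\Delta[m]$ by
\begin{align*}
E^k[m]&=\Delta(0,\ldots,k)\cup\Delta(k,\ldots,m)\qquad(0<k<m),\\
E^0[m]&=\Delta(0,1)\cup\Delta(0,2,\ldots,m).
\end{align*}

\begin{corollary}\label{wedge}
For $0<k<m$, $\Lambda^k[m]$ is obtained from $E^k[m]$ by filling inner horns of
dimension $<m$. Likewise $\Lambda^0[m]$ is obtained from $E^0[m]$ by filling
horns $\Lambda^0(C)$ with $0,1\in C$ and $2\leq\dim C<m$. The spine inclusions
$s_m$ are inner anodyne.
\end{corollary}
\begin{pf}
For $k>0$, a chain is missing from $E^k[m]$ when it has an element $<k$ and an
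element $>k$. It is missing from $E^0[m]$ when it contains $1$ and an element
$>1$. In both cases Lemma \ref{pivot} applies to $E^k[m]\subset\Delta[m]$ with
$v=k$, and the last step is $\Lambda^k[m]\subset\Delta[m]$. This gives the first
two statements. For the third, $s_1$ is an identity, and $s_m$ is a pushout of
$s_{m-1}$ followed by $E^1[m]\subset\Delta[m]$.
\end{pf}

\subheading{Proofs of \ref{segal} and \ref{interval}}

\begin{pf}[Proof of \ref{segal}]
The set $X_0$ is fibrant by (M2), so $X\to\ast$ lifts against (A1) exactly when
$X$ is Reedy fibrant. It lifts against (A2) exactly when $X(\lambda^k_m)$ is a
trivial fibration for all inner horns. In that case the $X(s_m)$ are trivial
fibrations, by Corollary \ref{wedge}.

Conversely let $X$ be Reedy fibrant and Segal, let $0<k<m$, and consider the
fibrations
\[
X(\Delta[m])\to X(\Lambda^k[m])\to X(E^k[m]).
\]
The composite is the disjoint union of the maps
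\[
X(x_0,\ldots,x_m)\to X(x_0,\ldots,x_k)\times X(x_k,\ldots,x_m),
\]
so it is a weak equivalence by the Segal condition, (M1) and (M3). The second
arrow is a trivial fibration by Corollary \ref{wedge} and induction on $m$.
Hence the first arrow is a trivial fibration.
\end{pf}

\begin{pf}[Proof of \ref{interval}]
Since $X(x,y)$ is fibrant in $\Mm$, the given isomorphism is represented by a
map $e:\ast\to X(x,y)$, that is, by an edge $\Delta[1]\to X$. If
$K\subset\Delta[m]$ contains $\Delta(0,1)$, let $X_e(K)$ be the fiber of
$X(K)\to X(\Delta(0,1))$ over $e$. For $m\geq 2$ we have fibrations
\begin{equation}\label{outer}
X_e(\Delta[m])\to X_e(\Lambda^0[m])\to X_e(E^0[m]).
\end{equation}
The composite is the disjoint union, over all objects $z_2,\ldots,z_m$, of the
top arrows in the squares
\[
\begin{array}{ccc}
X(x,y,z_2,\ldots,z_m)_e&\longrightarrow&X(x,z_2,\ldots,z_m)\\
\downarrow&&\downarrow\\
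X(y,z_2)\times T&\xrightarrow{\ e^\ast\times 1\ }&X(x,z_2)\times T .
\end{array}
\]
Here the subscript denotes the fiber over $e$,
$T=X(z_2,z_3)\times\cdots\times X(z_{m-1},z_m)$, and $e^\ast$ is composition
with $e$ in $H(X)$. The square commutes in $\Ho(\Mm)$ by the definition of
composition. The vertical arrows are pullbacks of Segal maps, hence trivial
fibrations, and $e^\ast$ is invertible because $e$ is. So the composite in
\eqref{outer} is a weak equivalence.

As in the previous proof, Corollary \ref{wedge} and induction on $m$ now show
that both arrows in \eqref{outer} are trivial fibrations. In particular the
first one lifts against $\emptyset\to\ast$. Thus, for $m\geq 2$, every map
$\Lambda^0[m]\to X$ whose first edge is $e$ extends to $\Delta[m]$.

The nondegenerate simplices of $J$ are the alternating words in $0$ and $1$. Let
$J_m\subset J$ be generated by the $m$-simplex $\sigma_m=0101\cdots$. Then
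$J_1=\Delta[1]$ and $J=\bigcup J_m$. For $m\geq 2$, all the faces of $\sigma_m$
except $d_0\sigma_m$ lie in $J_{m-1}$, and the nondegenerate simplices of $J_m$
outside $J_{m-1}$ are exactly $\sigma_m$ and $d_0\sigma_m$. So
$J_{m-1}\subset J_m$ is a pushout of $\lambda^0_m$, attached with first edge
$01$. Therefore $e$ extends successively over all the $J_m$.
\end{pf}

\heading{Products and anodyne maps}\label{products}

\begin{lemma}\label{prism}
For $0<k<m$ and $l\geq 0$, the map $\lambda^k_m\pp\partial_l$ is inner anodyne.
\end{lemma}
\begin{pf}
The target is the nerve of the poset $[m]\times[l]$. Call a chain \emph{missing}
if it is not in the source $K$. This means that its first projection contains
$[m]\setminus\{k\}$ and that its second projection is onto. The \emph{height} of
a missing chain $C$ is the largest $r$ such that $(k-1,r)\in C$. Let $K_r$
consist of $K$ and the missing chains of height $\leq r$. It is a subcomplex,
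since passing to a missing face cannot increase the height. We have $K_{-1}=K$,
and $K_l$ is the whole nerve.

Let $C$ be missing of height $r$, and put $v=(k,r)$. Each element of $C$ is
either $\leq(k-1,r)$ or $\geq v$, so $C\cup\{v\}$ is a chain. Adding or removing
$v$ leaves $C$ missing and of height $r$, since $(k-1,r)$ remains. Thus Lemma
\ref{pivot} applies to $K_{r-1}\subset K_r$. The horns are inner, because $C$
has elements with first coordinates $k-1$ and $k+1$.
\end{pf}

\subheading{Proofs of \ref{exponential} and \ref{cat}}

\begin{pf}[Proof of \ref{exponential}]
We first show that $w\pp u$ is anodyne whenever $w$ is anodyne and $u$ is a
Reedy cofibration. It suffices to take generators $w=a\pp b$ and
$u=\partial_l\pp i$, and then
\[
w\pp u=(a\pp\partial_l)\pp(b\pp i).
\]
If $w$ is of type (A1), this is of type (A1$'$) by statement (a) for $\Mm$. If
$w$ is of type (A2), it is of type (A2$'$) by Lemma \ref{prism}.

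Now let $u:A\to B$ be a cofibration of precats, hence a Reedy cofibration by
(M4), and let $w$ be anodyne. By adjunction, $X^u$ lifts against $w$ if and only
if $X\to\ast$ lifts against $(Lw)\pp u$, and this map is anodyne. So $X^u$ is a
naive fibration. Taking $A=\emptyset$ shows that every $X^B$ is naively fibrant.
If $u$ is itself anodyne, then so is $u\pp v$ for every cofibration $v$ of
precats, so $X^u$ is a trivial fibration. The last statement follows by (H2).
\end{pf}

\begin{pf}[Proof of \ref{cat}]
The map $s_m\pp g_k$ is of type (A2$'$) by Corollary \ref{wedge}, so its image
under $L$ is anodyne. Next let $\varphi'$ be standard in $\Mm$, and let
$a:V\to\Delta[p]$ be the inclusion of the set of vertices. By (b) for $\Mm$, the
map $a\pp\varphi'$ is of type (A1$'$). By (e) for $\Mm$, the map
$L(V\times\varphi')=V\times\pi_0\varphi'$ is an isomorphism. As $L$ preserves
pushouts, $L(\Delta[p]\times\varphi')\cong L(a\pp\varphi')$ is anodyne.

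By the small object argument, factor $A\to\Cat(A)$ as an anodyne map $A\to C$
followed by a naive fibration $q:C\to\Cat(A)$. Here $C$ is a precat because
$C_{0/}\cong A_0$. Since $q$ lifts against the standard maps, we can choose a
marking of $C$ which $q$ preserves. The universal property of $\Cat(A)$ then
provides a section of $q$ under $A$. So $A\to\Cat(A)$ is a retract of $A\to C$.
\end{pf}

\heading{Proofs of the last two lemmas and of Theorem \ref{main}}\label{end}

\begin{lemma}\label{trivial}
Let $p:X\to Y$ be a map of precats which is surjective on objects. Then $p$ is a
trivial fibration in each of the following cases:
\begin{itemize}
\item[\rm(1)] $p$ lifts against the $\partial_m\pp i$ with $m\geq 1$;
\item[\rm(2)] $p$ is a naive fibration and a DK-equivalence between Segal
precats.
\end{itemize}
\end{lemma}
\begin{pf}
Let $Y'$ be the precat with objects $X_0$ and with
$Y'(x_0,\ldots,x_m)=Y(px_0,\ldots,px_m)$, so that $p$ factors as
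$p':X\to Y'$ followed by $Y'\to Y$. A map $B\to Y'$ in $\Ss$ is a map $B\to Y$
together with a lifting of $B_{0/}\to Y_0$ to $X_0$. This has two consequences.
First, $Y'\to Y$ is a trivial fibration, because cofibrations are injective on
objects. Second, if $p$ lifts against a map which is an isomorphism in degree
$0$, then so does $p'$. Also $p'$ lifts against $\partial_0\pp b$ for every map
$b$ of $\Mm$, being the identity in degree $0$.

In case (1) it follows that $p'$ is a Reedy trivial fibration. In case (2) it
follows that $p'$ is a Reedy fibration, and it is a levelwise weak equivalence
by the Segal condition, (M1) and (M3). In both cases $p'$ lifts against all
cofibrations of precats, by (M4).
\end{pf}

Let $Y$ be naively fibrant. Evaluation at $0$ or at $1$ is a naive fibration
$Y^J\to Y$ between naively fibrant precats, by Lemma \ref{exponential}. It has a
section, so it is surjective on objects. It is a homotopy equivalence by (H2)
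and (H1), hence a DK-equivalence by (H3). Lemma \ref{trivial} shows that
\begin{equation}\label{ev}
\text{both evaluations $Y^J\to Y$ are trivial fibrations.}
\end{equation}
For $f:X\to Y$, form $P_f=X\times_YY^J$ using evaluation at $0$, and let
$\pi_f:P_f\to Y$ be evaluation at $1$.

\begin{lemma}\label{whitehead}
For a map $f:X\to Y$ between naively fibrant precats, the following are
equivalent: {\rm(1)} $f$ is a DK-equivalence; {\rm(2)} $\pi_f$ is a trivial
fibration; {\rm(3)} $f$ is a homotopy equivalence; {\rm(4)} $f\in\Ww$.
\end{lemma}
\begin{pf}
The map $P_f\to X\times Y$ is a pullback of the naive fibration
$Y^J\to Y\times Y$. So $P_f$ is naively fibrant and $\pi_f$ is a naive
fibration. By \eqref{ev}, $P_f\to X$ is a trivial fibration. Its section $s$
given by constant paths is therefore a homotopy equivalence, and $f=\pi_fs$.

Assume (1). Then $\pi_f$ is a DK-equivalence by (H3) and two-out-of-three. It is
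surjective on objects by Lemma \ref{interval}, because $H(f)$ is essentially
surjective. Lemma \ref{trivial} gives (2). Next, (2) implies (3) by (H2), and
(3) implies (1) and (4) by (H3) and (H1). Finally (4) implies (3) by the Yoneda
lemma in the category of naively fibrant precats and homotopy classes of maps.
\end{pf}

\begin{pf}[Proof of \ref{pushout}]
The condition is sufficient by (H2). Conversely let $u:A\to B$ be a cofibration
in $\Ww$ and let $X$ be naively fibrant. By Lemma \ref{exponential} and (H3),
$X^u$ is a naive fibration and a DK-equivalence. By Lemma \ref{trivial} it
remains to see that every map $A\to X$ extends to $B$. Every such map is
homotopic to one which extends. Moreover, if one end of a homotopy $A\to X^J$
extends to $B$, then by \eqref{ev} the whole homotopy extends, and hence so does
its other end.
\end{pf}

\begin{pf}[Proof of \ref{compare}]
The small object argument for (A1) alone gives a natural anodyne map $A\to A'$
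which is a levelwise weak equivalence, with $A'$ a Reedy fibrant precat. This
map lies in $\Ww$ by Lemma \ref{exponential}, and it is bijective on objects. If
$A$ is Segal then, by (M1) and (M3), $A'$ is Segal and $H(A)\cong H(A')$. In
that case $A'$ is naively fibrant by Lemma \ref{segal}. By two-out-of-three for
both classes, we may therefore replace $A\to B$ by $A'\to B'$ and apply Lemma
\ref{whitehead}.
\end{pf}

\subheading{The proof of Theorem \ref{main}}

\noindent\emph{The weak equivalences.}
By Lemmas \ref{cat} and \ref{exponential}, $A\to\Cat(A)$ lies in $\Ww$. So
$f\in\Ww$ if and only if $\Cat(f)\in\Ww$. By Lemma \ref{compare} and \eqref{DK},
this holds if and only if $\Cat(f)$ is an equivalence. Thus $\Ww$ is exactly the
class of weak equivalences.

\smallskip\noindent\emph{The cofibrations.}
Let $I$ consist of $\emptyset\to\ast$ and the maps $L(\partial_m\pp i)$ with
$m\geq 1$. These are cofibrations by \eqref{L}, and Lemma \ref{trivial}(1) shows
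that $\inj(I)$ is the class of trivial fibrations. By the small object and
retract arguments, $\cof(I)$ is the class of cofibrations.

\smallskip\noindent\emph{The model structure.}
We apply Theorem \ref{smith}. Condition (S1) follows from the definition of
$\Ww$, (H1) and (H2). Condition (S2) follows from Lemma \ref{pushout}: the
functor $A\mapsto X^A$ takes colimits to limits, and trivial fibrations are
stable under pullback and under limits of towers.

For (S3), let $A\to FA$ be the natural anodyne map to a naively fibrant precat
given by the small object argument for (A1) and (A2). Put $\Psi(f)=\pi_{Ff}$.
Then $f\in\Ww$ if and only if $Ff\in\Ww$, which by Lemma \ref{whitehead} means
that $\Psi(f)\in\inj(I)$. The functor $\Psi$ is built from colimits, finite
limits and the functors $\Hom(C,-)$ for a set of objects $C$, so it preserves
$\kappa$-filtered colimits for $\kappa$ large enough.

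We obtain a cofibrantly generated closed model structure with the required
cofibrations and weak equivalences, and hence with the required fibrations. By
Lemma \ref{pushout}, naively fibrant precats are fibrant.

\smallskip\noindent\emph{Statements {\rm(a)--(e)}.}
For (a), let $X$ be naively fibrant and $w$ a cofibration. By Lemma
\ref{pushout}, $X^u$ lifts against the cofibration $v\pp w$, so $X^{u\pp v}$
lifts against $w$. By the same lemma, $u\pp v\in\Ww$. Statement (b) follows from
Lemmas \ref{cat} and \ref{exponential}, and (c) from Lemma \ref{compare} and
\eqref{DK}.

For (d), the map $A\to A'$ in the proof of Lemma \ref{compare} is a fibrant
replacement with the same objects, and $J$ is a cylinder on $\ast$. So
$[\ast,A]$ is the quotient of $A_0$ which identifies the two ends of each map
$J\to A'$. Such ends are isomorphic in $H(A')\cong H(A)$, and Lemma
\ref{interval} gives the converse. The quotient is therefore $\tau A$.

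For (e), a set $S$ is Segal, and it is Reedy fibrant by (M2), so it is naively
fibrant. Homotopic maps into $S$ are equal, because a map into $S$ is determined
by its values on objects and $J$ is connected. So a weak equivalence $A\to B$
induces a bijection $\Hom(B,S)\to\Hom(A,S)$ for every $S$, and hence a bijection
on $\pi_0$. This completes the induction.\hfill$/\!/\!/$

\heading{Consequences for internal $\underline{\Hom}$ and $nCAT$}

We finish by recovering the applications for which the model structure was
introduced in \cite[\S\S 5, 7]{Simpson}, together with the description of the
fibrant objects known from \cite{BergnerFibrant, Book}.

\begin{corollary}
For $n\geq 1$, the fibrant $n$-precats are the Reedy fibrant Segal precats, and
they are $n$-categories.
\end{corollary}
\begin{pf}
If $w$ is anodyne then $Lw$ is a trivial cofibration, so fibrant precats are
naively fibrant. The converse was noted above, and Lemma \ref{segal} applies. A
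fibrant precat admits a marking by (b), so it is an $n$-category.
\end{pf}

\begin{corollary}
The map $A\times B\to\Cat(A)\times\Cat(B)$ is a weak equivalence. If $X$ is
fibrant then $X^A$ is a fibrant $n$-category and $\tau(X^A)=[A,X]$. The functor
$A\mapsto X^A$ then takes cofibrations to fibrations and weak equivalences to
equivalences.
\end{corollary}
\begin{pf}
By (a) the product is a Quillen bifunctor, and all objects are cofibrant. Hence
products preserve weak equivalences, and for fibrant $X$ the functor
$A\mapsto X^A$ preserves weak equivalences and takes cofibrations to fibrations.
Also $[\ast,X^A]=[A,X]$. Now use (c) and (d).
\end{pf}

Take as objects the fibrant $n$-precats in some universe, and put
\[
nCAT(X_0,\ldots,X_m)=X_1^{X_0}\times\cdots\times X_m^{X_{m-1}},
\]
with the simplicial structure given by composition. The terms are $n$-categories
and the Segal maps are isomorphisms, so this is an $(n+1)$-category. By the last
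corollary, $\tau_1(nCAT)$ is equivalent to $\Ho(PC_n)$. By (c) and the natural
weak equivalence $A\to\Cat(A)$, this is in turn equivalent to the localization
of the category of $n$-categories at the equivalences, as conjectured in
\cite{Tamsamani} and first shown in \cite{Simpson}.

\end{document}
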